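# The optimal radius of Byzantine-resilient optimization on every network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents on a directed network hold smooth, strongly convex functions on $\mathbb R^d$ with condition number $\kappa$. Some agents are Byzantine, and the honest agents' minimizers lie in a ball of radius $r$. We determine, up to absolute constants, how close to the true minimizer the honest agents can agree. For every network that permits scalar agreement and every $d\ge2$, the answer is $\sqrt\kappa\min\{1,\kappa\delta\}\,r$, where $\delta$ is an explicit cut parameter. On every $(2F+1)$-robust graph we give a polynomial-time algorithm with exact consensus, geometric convergence and radius $(\frac12\sqrt\kappa+O(1))r$. The constant $\frac12$ is optimal for this class. The connectivity requirement, radius and number of rounds are all independent of $d$. The main tool is a linear code that lifts scalar resilient protocols to any dimension with polynomial overhead and a loss of only $\sqrt2+\varepsilon$.

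## 1. The problem and previous results

A *network* is a directed graph $G$ on a set $V$ of $N$ agents, together with a family $\mathcal F$ of proper subsets of $V$. The family contains $\emptyset$ and at least one nonempty set. An unknown set $B\in\mathcal F$ is Byzantine: its members know everything and may send different arbitrary messages to different neighbors. The agents in $H=V\setminus B$ are honest.

For $F\ge1$, the *$F$-local* model allows every $B$ for which each honest agent has at most $F$ in-neighbors in $B$. The *$F$-total* model allows every $B$ with $|B|\le F$. A graph is *$k$-robust* if, of any two disjoint nonempty sets of agents, one contains an agent with at least $k$ in-neighbors outside that set.

Each honest agent holds a $\mu$-strongly convex function $f_i:\mathbb R^d\to\mathbb R$ with $L$-Lipschitz gradient and minimizer $x_i^*$. Put
$$f=\frac1{|H|}\sum_{i\in H}f_i,\qquad x^*=\arg\min f,\qquad \kappa=\frac L\mu,\qquad \chi=\frac12\Big(\sqrt\kappa+\frac1{\sqrt\kappa}\Big).$$

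An algorithm has **radius $\rho$** if, whenever the honest minimizers lie in a ball $\mathbb B(c,r)$, all honest estimates converge to one common point within distance $\rho r$ of $x^*$. Let $\rho^*$ be the infimum of the achievable radii.

Algorithms are deterministic and run in synchronous rounds. They may know the network, $\mu$ and $L$, but not $B$, $c$ or $r$. Messages are real vectors, and we count arithmetic operations. Our algorithms start from the local minimizers. The proofs use only that the starting points lie in $\mathbb B(c,r)$, so an initial error $\epsilon$ merely replaces $r$ by $r+\epsilon$.

**Previous results.** For $d=1$, consensus in the convex hull of the local minimizers is achievable [2, 3]. Sundaram and Gharesifard [2] also gave a lower bound proportional to the size of the largest $F$-local set. For general $d$, Kuwaranancharoen and Sundaram [1] proved geometric convergence to a ball around $x^*$ for four algorithms.

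| Algorithm | Robustness required | Proved distance to $x^*$ | Consensus |
|---|---|---|---|
| SDMMFD | $(2d+1)F+1$ | $O(\kappa\sqrt d\,r)$ | approximate |
| SDFD | $2F+1$ | $O(\kappa\sqrt d\,r)$ | none |
| CWTM | $2F+1$ | finite only if $\kappa<d/(d-1)$ | approximate |
| RVO | grows with $d$ | $O(\kappa r)$ | approximate |

They asked for a tight lower bound on the radius, and for algorithms that combine fast convergence, a small radius and consensus.

We will use the following theorem of Zamani, Glineur and Hendrickx [4]: if all $x_i^*$ lie in $\mathbb B(c,r)$, then
$$\|x^*-c\|\le\chi r.\tag{1}$$
Coordinate-wise consensus on the local minimizers therefore has radius $\chi+\sqrt d$. Consensus inside their convex hull avoids the term $\sqrt d$, but iterative algorithms for it need degrees of order $dF$ [5].

Dimension-free guarantees are known with a trusted server [6, 7], on complete networks [8, 9], and on undirected graphs satisfying a spectral condition [10]. To my knowledge, neither a polynomial dimension-free algorithm for all $(2F+1)$-robust graphs nor the optimal radius of a general network was known.

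## 2. Results

For $i\notin X\subset V$, let $R(i,X)$ be the set of agents that have a directed path to $i$ avoiding $X$. It includes $i$. Define
$$\delta=\max\Big\{1-\frac{|R(i,B\cup B')|}{N}\ :\ B,B'\in\mathcal F,\ i\notin B\cup B'\Big\}.$$
This is the largest fraction of the network that two fault sets can contain or cut off from one agent. Note that $\delta\ge|B|/N$ for every $B\in\mathcal F$, so $\delta\ge1/N$.

Call the network *solvable* if
$$R(i,B\cup B_1)\cap R(j,B\cup B_2)\ne\emptyset$$
for all $B,B_1,B_2\in\mathcal F$, $i\notin B\cup B_1$ and $j\notin B\cup B_2$. This is the known "3-reach" condition for scalar Byzantine agreement [11], stated for a general family $\mathcal F$.

**Theorem 1 (every network).** Let $d\ge2$. If the network is not solvable, then $\rho^*=\infty$. If it is solvable, then
$$\tfrac1{816}\,\sqrt\kappa\,\min\{1,\kappa\delta\}\ \le\ \rho^*\ \le\ 1800\,\sqrt\kappa\,\min\{1,\kappa\delta\}.$$
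The algorithm for the upper bound takes $O(\sqrt\kappa\log N)$ gradient steps and then converges geometrically to exact consensus. Its round complexity does not depend on $d$.

There is thus a threshold at $\delta\approx1/\kappa$. Above it, agreeing on a point near the local minimizers is optimal up to a constant. Below it, exchanging gradients helps, and the error is of order $\kappa^{3/2}\delta r$.

On a general network this algorithm uses communication exponential in $N$. For the main classes of networks we remove that cost. Call an algorithm *polynomial* if the communication and computation needed to come within $\zeta r$ of its limit are polynomial in $N$, $d$, $\kappa$ and $\log(1/\zeta)$.

**Theorem 2 (polynomial algorithms).** Let $d\ge2$ and fix $\varepsilon\in(0,1)$.

**(a) Robust graphs.** In the $F$-local model, every $(2F+1)$-robust graph has a polynomial algorithm of radius $\chi+\sqrt2+\varepsilon$. It needs no knowledge of the topology. After $t$ rounds, every estimate is within $N^{O_\varepsilon(1)}2^{-t/N}r$ of the common limit. Conversely, for every $k\ge3$ there is an undirected $k$-robust graph with $\rho^*\ge\chi-\varepsilon$.

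**(b) Expanders.** In the $F$-local model, let $G$ be undirected with maximum degree $\Delta$ and edge expansion
$$h=\min_{0<|S|\le N/2}\frac{|E(S,V\setminus S)|}{|S|}\ \ge\ 6F.$$
There is a polynomial algorithm of radius $O(\sqrt\kappa\min\{1,\kappa F/h\})$. If $F\ge1+\ln\Delta$, this radius is $O((\Delta/h)\rho^*)$.

**(c) The $F$-total model.** Every undirected $(2F+1)$-connected graph with $N>3F$ has a polynomial algorithm of radius $O(\rho^*)$.

The two conditions in (c) are necessary even for scalar agreement [12].

Both theorems rest on the next one. Given $A\in\mathbb R^{m\times d}$, call $y\in\mathbb R^m$ *$\varrho$-dominated* if there are $v_1,\dots,v_N\in\mathbb B(0,\varrho)$ with $|y|\le\max_i|Av_i|$. The absolute values, maximum and inequality are entrywise.

**Theorem 3 (lifting).** Let $N\ge2$, $d\ge1$, $\varepsilon\in(0,1)$ and $\alpha=\sqrt2+\varepsilon$. There are a number $\Lambda=N^{O_\varepsilon(1)}$ independent of $d$, a matrix $A\in\mathbb R^{m\times d}$ with $m\le\Lambda d$, and a map $D:\mathbb R^m\to\mathbb R^d$ computable in $\Lambda d^2$ operations, such that:

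1. if $z-Ac$ is $\varrho$-dominated, then $\|D(z)-c\|\le\alpha\varrho$;
2. if $z-z'$ is $\varrho$-dominated, then $\|D(z)-D(z')\|\le\Lambda\varrho$.

Alternatively, for any $\xi\in(0,1)$ one can take $m=O(dN^{1+\xi})$ and $\alpha=O(\xi^{-1/2})$. No constant $\alpha<\sqrt2$ works for all $N$ and $d$, whatever the value of $m$.

The matrix $A$ comes from a random construction that succeeds with probability at least $1-2e^{-Nd/2}$. It is chosen once, works for all inputs simultaneously, and may be shown to the adversary.

## 3. Proof of the lifting theorem

In dimension $s=O(\log N)$, a net of the unit sphere has polynomial size, so we can use one coordinate per net direction. We reduce to this case with many Johnson–Lindenstrauss projections [13]. An input may be badly distorted by some of them, but we show that no $N$ inputs can be distorted much on average.

Nets of directions are a standard device in robust statistics, and such projections also appear in Byzantine-robust optimization [14]. The factor $\sqrt2$ comes from the classical argument of Jung and Kirszbraun.

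### 3.1 A decoder in low dimension

We use two standard facts. Let $g$ be convex with 1-Lipschitz gradient, and let $x_{k+1}=x_k-\nabla g(x_k)$. First, for every $y$,
$$g(x_T)\le g(y)+\frac{\|x_0-y\|^2}{2T}.\tag{2}$$
Second, $I-\nabla g$ is nonexpansive. So if $x_0$ and each $\nabla g(x)$ are $K$-Lipschitz functions of a parameter, then $x_T$ is $(T+1)K$-Lipschitz in that parameter.

**Lemma 4.** Let $s\ge1$ and $0<\eta\le1/20$. There are a matrix $U\in\mathbb R^{n\times s}$ with unit rows and $n\le(3/\eta)^s$, and a map $D_0:\mathbb R^n\to\mathbb R^s$, such that
$$\|D_0(z)-c\|\le(\sqrt2+10\eta)\,\|Uc-z\|_\infty\quad\text{for all }z\text{ and }c.$$
The cost of evaluating $D_0$ and its Lipschitz constant from $\ell_\infty$ to $\ell_2$ are both $(1/\eta)^{O(s)}$.

*Proof.* Let the rows of $U$ form a maximal $\eta$-separated subset of the unit sphere containing the standard basis. Then $n\le(3/\eta)^s$ and $(1-\eta)\|v\|\le\|Uv\|_\infty\le\|v\|$.

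Put $\lambda=1/(1-\eta)$ and $\phi(c)=\|Uc-z\|_\infty$. The function $\phi$ is 1-Lipschitz, and
$$\|c-c'\|\le\lambda\big(\phi(c)+\phi(c')\big).\tag{3}$$
Let $t=\min\phi$, attained at $c^\circ$.

*Step 1: a rough center.* Let $p$ be the least power of two with $p\ge2\log_2n$. Then $\|y\|_\infty\le\|y\|_p\le\sqrt2\|y\|_\infty$ on $\mathbb R^n$. The gradient of $\frac12\|\cdot\|_p^2$ is $(p-1)$-Lipschitz, and $\|U\|^2\le n$. Hence
$$g(x)=\frac{\|Ux-z\|_p^2}{2pn}$$
has a 1-Lipschitz gradient.

Let $x_0$ consist of the entries of $z$ indexed by the standard basis, so that $\|x_0-c^\circ\|^2\le st^2$. Let $a$ be the result of $pns$ gradient steps from $x_0$. By (2), $\|Ua-z\|_p^2\le3t^2$. Thus $\tau:=\phi(a)$ satisfies $\tau\le2\phi(c)$ for every $c$.

*Step 2: balls with a common point.* Let $W$ be an $\eta$-net of $\mathbb B(0,11)$ containing $0$, with $|W|\le(23/\eta)^s$. For $w\in W$ put
$$c_w=a+\tau w,\qquad K_w=\mathbb B\big(c_w,\sqrt2\lambda\phi(c_w)\big).$$
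Let $y$ minimize $\max_w\big(\|y-c_w\|^2-2\lambda^2\phi(c_w)^2\big)$. By optimality, $y=\sum_w\pi_wc_w$ for a probability vector $\pi$ supported on indices that attain the maximum. The minimum value therefore equals
$$\frac12\sum_{w,w'}\pi_w\pi_{w'}\|c_w-c_{w'}\|^2-2\lambda^2\sum_w\pi_w\phi(c_w)^2.$$
This is at most $0$ by (3). So $y$ lies in every $K_w$, and in particular $\|y-a\|\le2\tau$.

*Step 3: the output.* Starting at $a$, take $\lceil4|W|/\eta^2\rceil$ gradient steps on
$$x\mapsto\frac1{2|W|}\sum_w\operatorname{dist}(x,K_w)^2.$$
Call the result $x=D_0(z)$. By (2), $\operatorname{dist}(x,K_w)\le\eta\tau$ for every $w$.

Suppose $\|c-a\|\le11\tau$, and choose $w$ with $\|c-c_w\|\le\eta\tau$. Then
$$\|x-c\|\le2\eta\tau+\sqrt2\lambda\big(\phi(c)+\eta\tau\big)\le(\sqrt2+10\eta)\phi(c).$$
Suppose instead that $\|c-a\|>11\tau$. Since $\lambda\le1.1$, (3) gives $\phi(c)\ge9\tau$. Also $\|x-a\|\le(\sqrt2\lambda+\eta)\tau\le1.6\tau$. Hence
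$$\|x-c\|\le1.6\tau+1.1\big(\phi(c)+\tau\big)\le1.4\,\phi(c).$$

Finally, Step 1 has a fixed number of iterations, so $a$ is $(1/\eta)^{O(s)}$-Lipschitz in $z$. The same holds for $\tau$ and for the centers and radii of the $K_w$. The gradient of $\frac12\operatorname{dist}(\cdot,K_w)^2$ is 1-Lipschitz in the center and in the radius. Step 3 also has a fixed number of iterations, which gives the Lipschitz and cost bounds. ∎

### 3.2 Splitting into low-dimensional blocks

**Lemma 5.** Let $s\ge16$ and $M=Nd$. Let $P_b=X_b/\sqrt{sM}$ for $b=1,\dots,M$, where the $X_b$ are independent $s\times d$ standard Gaussian matrices. With probability at least $1-2e^{-M/2}$, the following hold for all $v,v_1,\dots,v_N\in\mathbb R^d$:
$$\Big(\sum_b\|P_bv\|^2\Big)^{1/2}\ge\Big(1-\frac2{\sqrt s}\Big)\|v\|,\tag{4}$$
$$\Big(\sum_b\max_i\|P_bv_i\|^2\Big)^{1/2}\le\Big(1+\sqrt{\frac{12\ln(eN)}s}\Big)\max_i\|v_i\|.\tag{5}$$

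*Proof.* We use three standard facts [15].

- A 1-Lipschitz function of a standard Gaussian vector has variance at most 1, and exceeds its mean by $t$ with probability at most $e^{-t^2/2}$.
- A $q\times d$ standard Gaussian matrix has expected operator norm at most $\sqrt q+\sqrt d$.
- For $q\ge d$, its least singular value is below $\sqrt q-\sqrt d-t$ with probability at most $e^{-t^2/2}$.

The last fact, with $q=sM$ and $t=\sqrt M$, gives (4) with failure probability at most $e^{-M/2}$.

For a map $\sigma:[M]\to[N]$, let $X_{\sigma,i}$ be the stack of the $m_i$ blocks with $\sigma(b)=i$. Put
$$Z_\sigma=\Big(\sum_i\|X_{\sigma,i}\|_{\rm op}^2\Big)^{1/2}.$$
This is a 1-Lipschitz function of the Gaussian entries. The first two facts give $(\mathbb E\|X_{\sigma,i}\|_{\rm op}^2)^{1/2}\le\sqrt{sm_i}+2\sqrt d$. By the triangle inequality in $\mathbb R^N$,
$$\mathbb EZ_\sigma\le\sqrt{sM}+2\sqrt{Nd}=\sqrt{sM}+2\sqrt M.$$
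Take a union bound over the $N^M$ maps. With failure probability at most $e^{-M}$,
$$\max_\sigma Z_\sigma\le\sqrt{sM}+2\sqrt M+\sqrt{2M\ln(eN)}\le\sqrt{sM}+\sqrt{12M\ln(eN)}.$$
Given $v_1,\dots,v_N$, let $\sigma(b)$ be an index $i$ maximizing $\|X_bv_i\|$. Then
$$\sum_b\max_i\|X_bv_i\|^2=\sum_i\|X_{\sigma,i}v_i\|^2\le Z_\sigma^2\max_i\|v_i\|^2,$$
which proves (5). ∎

### 3.3 Proof of Theorem 3

Let $P$ be the stack of the $P_b$, and let $P^+$ be its pseudoinverse. By (4), $P^+P=I$ and $\|P^+\|\le(1-2/\sqrt s)^{-1}$. Define
$$Ax=(UP_bx)_{b\le M},\qquad D(z)=P^+\big(D_0(z_b)\big)_{b\le M}.$$

If $z-Ac$ is $\varrho$-dominated through $v_1,\dots,v_N$, then $\|z_b-UP_bc\|_\infty\le\max_i\|P_bv_i\|$ for each $b$. Moreover $D(z)-c=P^+(D_0(z_b)-P_bc)_b$. Lemma 4 and (5) give property 1 with the constant
$$(\sqrt2+10\eta)\,\frac{1+\sqrt{12\ln(eN)/s}}{1-2/\sqrt s}.$$
The same computation, using the Lipschitz bound on $D_0$, gives property 2.

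For $\alpha=\sqrt2+\varepsilon$, take $\eta=\varepsilon/20$ and $s=\lceil C\varepsilon^{-2}\ln(eN)\rceil$ with a large absolute constant $C$. For the alternative, take $\eta=1/20$ and $s=\max\{16,\lfloor\xi\ln N/\ln60\rfloor\}$. In both cases the size bound follows from $m\le(3/\eta)^sNd$.

For sharpness, let $q=\min\{N,d\}\ge2$ and $c_j=\sqrt2e_j$ for $j\le q$. The sets
$$Y_j=\{(c_j+c_l)/2:l\ne j\}\subset\mathbb B(c_j,1)$$
intersect pairwise. Hence so do the coordinate boxes spanned by the sets $AY_j$. Pairwise intersecting boxes have a common point $z$. Each $z-Ac_j$ is then 1-dominated, so
$$\alpha^2\ge\frac1q\sum_j\|D(z)-c_j\|^2\ge2\Big(1-\frac1q\Big).\qquad∎$$

## 4. From scalar protocols to optimization

Suppose the honest agents hold real inputs $a_i$ with mean $\bar a$. Let $[a^-,a^+]$ be their range and $\ell$ its length. We use two kinds of protocol, each with a fixed number of rounds.

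- A *halving protocol* puts all honest outputs in a subinterval of $[a^-,a^+]$ of length at most $\ell/2$.
- A *$\beta$-averaging protocol* puts every honest output within $\beta\ell/2$ of $\bar a$.

To use these on vectors $x_i$, each agent computes $Ax_i$, runs the scalar protocol on all $m$ coordinates in parallel, and applies $D$. Write $\mathrm{Agree}_k$ for this procedure with $k$ successive halvings, and $\mathrm{Average}$ for it with the averaging protocol.

**Lemma 6.** Suppose the honest inputs $x_i$ lie in a ball $\mathbb B(c,\varrho)$, which the agents need not know.

1. The outputs of $\mathrm{Agree}_k$ lie in $\mathbb B(c,\alpha\varrho)$. As $k\to\infty$ they converge to a common limit. They are within $2^{1-k}\Lambda\varrho$ of this limit and of each other.
2. The outputs of $\mathrm{Average}$ are within $\alpha\beta\varrho$ of the honest mean $\bar x$.

*Proof.* Let $y=\max_{i\in H}|A(x_i-c)|$, taken entrywise. After $k$ halvings, the honest vectors satisfy $|z_i^k-Ac|\le y$, and $|z_i^k-z_j^{k'}|\le2^{1-k}y$ for all $k'\ge k$. After averaging, they satisfy $|z_i-A\bar x|\le\beta y$. Apply Theorem 3. ∎

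By (1) and Lemma 6, running $\mathrm{Agree}$ indefinitely on the local minimizers has radius
$$\chi+\alpha.\tag{6}$$

To do better, we alternate averaging and agreement, as in [8], inside Nesterov's accelerated method [16]. See [7] for acceleration with a trusted server.

**Proposition 7.** A halving protocol and a $\beta$-averaging protocol with $\beta>0$ yield an algorithm of radius $300\sqrt\kappa\min\{1,\kappa\beta\}$. It performs $O(\sqrt\kappa\log(2+1/\beta))$ iterations and then runs $\mathrm{Agree}$ indefinitely. An iteration uses one gradient per agent, one call to $\mathrm{Average}$, and $O(\log N)$ halvings.

*Proof.* Use Theorem 3 with $\varepsilon=1/2$, so that $\alpha\le2$. If $\kappa\beta>1/36$, then (6) suffices, because $\chi+2\le3\sqrt\kappa$. Assume from now on that $\kappa\beta\le1/36$, and put $\theta=\kappa^{-1/2}$.

For a state $\omega=(x,v)\in\mathbb R^{2d}$ and $g\in\mathbb R^d$, define the linear maps
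$$y=y(\omega)=\frac{x+\theta v}{1+\theta},\qquad S(\omega,g)=\Big(y-\frac gL,\ (1-\theta)v+\theta y-\frac\theta\mu g\Big).$$
Define a Euclidean norm and a nonnegative potential by
$$|\omega|^2=\frac L2\|x\|^2+\frac\mu2\|v\|^2,\qquad\Psi(\omega)^2=f(x)-f(x^*)+\frac\mu2\|v-x^*\|^2.$$
Since $\|\nabla f\|^2\le2L(f-f(x^*))$, the potential $\Psi$ is 1-Lipschitz in this norm. Each of $x$, $v$ and $y$ is within $\sqrt{2/\mu}\,\Psi(\omega)$ of $x^*$. The definitions also give
$$\|y(\omega)\|\le\frac{2|\omega|}{\sqrt L},\qquad|S(\omega,g)|\le4|\omega|+\frac{\|g\|}{\sqrt L}.\tag{7}$$

*The exact step.* We recall the standard estimate. Translate so that $x^*=0$ and $f(x^*)=0$, and let $g=\nabla f(y)$. We have $f(y-g/L)\le f(y)-\|g\|^2/(2L)$ and $\theta((1-\theta)v+\theta y)=(1-\theta)(y-x)+\theta y$. Expanding the square gives
$$\begin{aligned}\Psi(S(\omega,g))^2&\le(1-\theta)\Big[f(y)+\langle g,x-y\rangle+\frac\mu2\|v\|^2\Big]+\theta\Big[f(y)-\langle g,y\rangle+\frac\mu2\|y\|^2\Big]\\&\le(1-\theta)\Psi(\omega)^2,\end{aligned}\tag{8}$$
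where the last line uses convexity and strong convexity.

*The algorithm.* Agent $i$ starts at $\omega_i=(x_i^*,x_i^*)$. One iteration is as follows.

1. Apply $\mathrm{Average}$ to the vectors $\nabla f_i(y(\omega_i))$, obtaining $g_i$.
2. Apply $\mathrm{Agree}_k$, with $k=\lceil\log_2(56\Lambda)\rceil$, to the vectors $S(\omega_i,g_i)$ in $(\mathbb R^{2d},|\cdot|)$. The outputs are the new states.

*One iteration.* Fix an honest agent $o$. Write $\psi=\Psi(\omega_o)$, $\Gamma=\max_{i\in H}|\omega_i-\omega_o|$ and $y_i=y(\omega_i)$. By (1), $\|x^*-x_i^*\|\le2\sqrt\kappa\,r$. Therefore
$$\|\nabla f_i(y_i)\|\le L\|y_i-x_i^*\|\le\varrho:=2\sqrt L\,\Gamma+L\sqrt{2/\mu}\,\psi+2L\sqrt\kappa\,r.$$
The honest mean of these gradients is within $2\sqrt L\,\Gamma$ of $\nabla f(y_o)$. By Lemma 6,
$$\|g_i-\nabla f(y_o)\|\le2\sqrt L\,\Gamma+2\beta\varrho.$$
By (7), every $S(\omega_i,g_i)$ is then within distance
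$$E=7\Gamma+3\beta\sqrt\kappa\,\psi+4\beta\sqrt{L\kappa}\,r$$
of $S(\omega_o,\nabla f(y_o))$. Lemma 6 and (8) show that the new values satisfy
$$\psi^+\le(1-\theta/2)\psi+2E,\qquad\Gamma^+\le E/28.$$
Put $\Phi=\psi+28\Gamma$. Since $9\beta\sqrt\kappa\le\theta/4$ and $21\le28(1-\theta/4)$, we obtain
$$\Phi^+\le(1-\theta/2)\psi+3E\le(1-\theta/4)\Phi+12\beta\sqrt{L\kappa}\,r.$$

*Conclusion.* Initially $\psi\le2\sqrt{L\kappa}\,r$ and $\Gamma\le2\sqrt L\,r$, so $\Phi\le58\sqrt{L\kappa}\,r$. After $\lceil4\sqrt\kappa\ln(1/\beta)\rceil$ iterations,
$$\Phi\le58\beta\sqrt{L\kappa}\,r+48\beta\kappa\sqrt L\,r\le106\beta\kappa\sqrt L\,r.$$
Since $\Psi(\omega_i)\le\Phi$, every $x_i$ lies in $\mathbb B(x^*,150\beta\kappa^{3/2}r)$. Running $\mathrm{Agree}$ indefinitely on the $x_i$ at most doubles this radius. ∎

## 5. The scalar protocols

Missing messages are read as $0$. We use two elementary rules.

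**Midpoint rule.** Suppose the honest agents hold numbers with $a^-\le l_i\le\vartheta\le u_i\le a^+$ for some common $\vartheta$. Their midpoints $(l_i+u_i)/2$ lie in $[(a^-+\vartheta)/2,(\vartheta+a^+)/2]$. Outputting the midpoints therefore halves the range.

**Clipping rule.** Suppose an agent has a list $(\hat a_j)_{j\in V}$. Assume that, apart from at most $t<N/2$ indices, $j$ is honest and $\hat a_j=a_j$. The agent clips the entries to the interval between the $(t+1)$-th smallest and the $(t+1)$-th largest, and outputs their mean.

The clipped list lies in $[a^-,a^+]^N$. It differs in at most $3t$ places from the list with entries $a_j$ on $H$ and $\bar a$ on $B$, whose mean is $\bar a$. So the output is within $3t\ell/N$ of $\bar a$.

### 5.1 General networks

**Lemma 8.** Every network has an $N$-round $6\delta$-averaging protocol. Every solvable network has an $N$-round halving protocol.

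*Proof.* Forward each input along every simple directed path. Agent $i$ obtains a value $a(\pi)$ for every such path $\pi$ ending at $i$, including the trivial path. If $\pi$ avoids $B$, then $a(\pi)$ is the input of its origin.

*Averaging.* If $\delta\ge1/3$, each agent outputs its own input. Otherwise, agent $i$ chooses $B'\in\mathcal F$ with $i\notin B'$ such that any two paths that avoid $B'$ and have the same origin carry the same value. The true set $B$ is one valid choice.

Let $\hat a_j$ be the common value for origin $j$, or $0$ if there is no such path. Then $\hat a_j=a_j$ for all $j\in R(i,B\cup B')$. Apply the clipping rule with $t=\delta N$.

*Halving.* With $B_1$ and $B_2$ ranging over the members of $\mathcal F$ that do not contain $i$, put
$$u_i=\min_{B_1}\ \max_{\pi\cap B_1=\emptyset}a(\pi),\qquad l_i=\max_{B_2}\ \min_{\pi\cap B_2=\emptyset}a(\pi).$$
Choosing $B_1=B_2=B$ shows that $u_i\le a^+$ and $l_i\ge a^-$.

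For honest $i$ and $j$, let $B_1$ attain $u_i$ and let $B_2$ attain $l_j$. Solvability gives an agent $o\in R(i,B\cup B_1)\cap R(j,B\cup B_2)$. Then $l_j\le a_o\le u_i$. Hence $\max_jl_j\le\min_iu_i$, and the midpoint rule applies. ∎

Lemma 8 and Proposition 7 prove **the upper bound in Theorem 1**.

**Proof of Theorem 2(c).** Between nonadjacent agents, send each input along $2F+1$ internally disjoint paths and take the median. Adjacent agents use their edge. Every honest agent learns every honest input, so the clipping rule gives $\beta=6F/N\le6\delta$.

Since $|H|\ge2F+1$, each agent's clipping interval contains the $(F+1)$-th smallest honest input. The midpoint rule therefore gives halving. Apply Proposition 7 and the lower bound of Theorem 1, which is proved in Section 6. ∎

### 5.2 Robust graphs

The following rule is a Byzantine version of the amortized midpoint algorithm [17]. Start with $l_i=u_i=a_i$. In each of $N$ rounds, agent $i$ sends $(l_i,u_i)$ to its out-neighbors and updates
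$$\begin{aligned}u_i&\leftarrow\max\{u_i,\ (F+1)\text{-th largest received }u_j\},\\ l_i&\leftarrow\min\{l_i,\ (F+1)\text{-th smallest received }l_j\}.\end{aligned}\tag{9}$$

**Lemma 9.** In the $F$-local model on a $(2F+1)$-robust graph, the final honest values lie in $[a^-,a^+]$ and satisfy $\max_il_i\le\min_iu_i$.

*Proof.* Any $F+1$ received values include an honest one, so the honest values stay in $[a^-,a^+]$.

Suppose that at the end $\min_iu_i<\vartheta<\max_il_i$. The sets $\{i\in H:u_i<\vartheta\}$ and $\{i\in H:l_i>\vartheta\}$ are disjoint and can only shrink. They are therefore nonempty in every round.

By robustness, in each round one of the two sets contains an agent with $2F+1$ in-neighbors outside it. At least $F+1$ of these are honest, so that agent leaves its set. After $N$ rounds both sets are empty, a contradiction. ∎

The midpoint rule now gives an $N$-round halving protocol whose messages are two numbers. Together with Lemma 6 and (6), this proves **the upper bound in Theorem 2(a)**.

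### 5.3 Expanders

Assume the hypotheses of Theorem 2(b). Of two disjoint nonempty sets, the smaller contains an agent with at least $h$ neighbors outside it. So $G$ is $(2F+1)$-robust, and Lemma 9 supplies halving. The subgraph induced on $H$ has edge expansion at least $h'=h-F$. Note also that $1/N\le F/h$.

**Lemma 10.** There is a $(14F/h)$-averaging protocol with $O(N^5)$ rounds and messages of $O(1)$ numbers.

*Proof.* *Inputs $b_i\in[0,1]$.* We use sign dynamics of the kind studied in [18]. Let $\gamma=2/h$ and $T=N^5$. Start with $p_i=0$ and repeat $T$ times
$$p_i\leftarrow p_i+b_i+\gamma\sum_{j\sim i}\operatorname{sign}(p_j-p_i).$$
Output $\hat b_i=p_i/T$.

Bars denote honest means. In a given round, let $w_i$ be $b_i$ plus the terms due to Byzantine neighbors. The terms due to honest edges cancel in the mean, so $\bar p$ increases by $\bar w$, and $|\bar w-\bar b|\le F\gamma$. Also $|w_i-\bar w|\le1+2F\gamma\le\gamma h'$.

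Let $\nu$ be a median of the honest $p_i$. Integrating the expansion bound over level sets gives
$$\sum_{\text{honest edges }ij}|p_i-p_j|\ge h'\sum_{i\in H}|p_i-\nu|.$$
The inner product of $(p_i-\bar p)_{i\in H}$ with the vector of increments is therefore
$$\sum_{i\in H}(p_i-\nu)(w_i-\bar w)-\gamma\sum_{\text{honest edges }ij}|p_i-p_j|\le0.$$
Each increment has absolute value at most $N$. So $\sum_{i\in H}(p_i-\bar p)^2$ grows by at most $N^3$ per round. It follows that
$$|\hat b_i-\bar b|\le F\gamma+\sqrt{N^3/T}\le3F/h.$$

*General inputs.* Run (9), and put $l^*=\max_il_i$ and $u^*=\min_iu_i$. The sets $\{i\in H:u_i\le u^*\}$ are nonempty and nonincreasing over the $N$ rounds. Two consecutive ones are therefore equal, say to $S$.

Each member of $S$ has at most $F$ honest neighbors outside $S$. Since $h'>F$, expansion forces $|S|>|H|/2$, and then $h'|H\setminus S|\le F|H|$. Every agent with $a_i>u^*$ lies outside $S$. The same argument applies to $l^*$. So the fraction of honest inputs outside $[l^*,u^*]$ is at most $2F/h'\le3F/h$.

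Next apply $\lceil\log_2N\rceil$ halvings to the $l_i$, and separately to the $u_i$. We still have $a^-\le l_i\le l^*\le u^*\le u_i\le a^+$. The affine maps $J_i(b)=(1-b)l_i+bu_i$ now differ from one another by at most $\ell/N$ on $[0,1]$.

Agent $i$ chooses $b_i\in[0,1]$ with $J_i(b_i)$ nearest to $a_i$, runs the first protocol, and outputs $J_i(\hat b_i)$. Its error is at most
$$|J_i(\hat b_i)-J_i(\bar b)|+\frac1{|H|}\sum_{j\in H}\Big(|J_i(b_j)-J_j(b_j)|+|J_j(b_j)-a_j|\Big)\le\frac{3F\ell}h+\frac\ell N+\frac{3F\ell}h\le\frac{7F\ell}h.\qquad∎$$

**Proof of Theorem 2(b).** Lemma 10 and Proposition 7 give the algorithm.

For optimality, select each agent independently with probability $q=(F+1)/(e^2\Delta)$. For each agent, and each set of $F+1$ of its neighbors that are all selected, discard one member of that set. What remains is an $F$-local set. If $F\ge1+\ln\Delta$, its expected size is at least
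$$N\Big(q-\binom\Delta{F+1}q^{F+1}\Big)\ge N\big(q-e^{-(F+1)}\big)\ge\frac{Nq}2.$$
Thus $\delta\ge F/(15\Delta)$, and the lower bound of Theorem 1 finishes the proof. ∎

## 6. Lower bounds

### 6.1 Indistinguishable executions

We use a scenario argument in the style of [12]. Let $R=R(i,B\cup B')$. Consider executions $\mathcal E$ and $\mathcal E'$ with fault sets $B$ and $B'$, and with the same functions on $R$. We *splice them along $R$* by imposing these rules, in every round, on the edges into $R$:

- a sender in $B\setminus B'$ sends in $\mathcal E$ what it sends in $\mathcal E'$;
- a sender in $B'\setminus B$ sends in $\mathcal E'$ what it sends in $\mathcal E$;
- a sender in $B\cap B'$ sends $0$ in both.

Each copied message is an honest message determined by earlier rounds, so the rules are well defined. Every in-neighbor of $R$ lies in $R\cup B\cup B'$. By induction on the rounds, every agent in $R$ has the same history in both executions.

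**Unsolvable networks.** Suppose $R_1=R(i,B\cup B_1)$ and $R_2=R(j,B\cup B_2)$ are disjoint. Consider three executions.

- In $\mathcal E_1$, the fault set is $B_1$ and all functions are $\frac\mu2\|x\|^2$.
- In $\mathcal E_2$, the fault set is $B_2$ and all functions are $\frac\mu2\|x-e_1\|^2$.
- In $\mathcal E$, the fault set is $B$. The agents in $R_1$ hold the first function and the other honest agents hold the second.

Splice $\mathcal E$ with $\mathcal E_1$ along $R_1$, and with $\mathcal E_2$ along $R_2$. These rules concern disjoint sets of edges. Since $r=0$ in $\mathcal E_1$ and $\mathcal E_2$, a finite radius forces agent $i$ to converge to $0$ and agent $j$ to converge to $e_1$. So consensus fails in $\mathcal E$, and $\rho^*=\infty$.

### 6.2 The lower bound in Theorem 1

Take $i,B,B'$ attaining $\delta$. Put $R=R(i,B\cup B')$, $H'=V\setminus B'$ and $Y=H'\setminus R$, so that $|Y|+|B'|=\delta N$. If $|Y|<\delta N/2$, replace $(B,B')$ by $(B',\emptyset)$. The new $Y$ then contains the old $B'$. In either case,
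$$q:=|Y|/|H'|\ge\delta/2.$$

Suppose two assignments of functions to $H'$ agree on $R$ and have all local minimizers in $\mathbb B(0,1)$. Let $Z$ be the distance between their global minimizers. Form a third assignment, on $V\setminus B$, that agrees with them on $R$ and equals $\frac\mu2\|x\|^2$ elsewhere.

Splice an execution of the third assignment with each of the first two in turn. If an algorithm has radius $\rho$, the third minimizer is within $2\rho$ of each of the other two. Hence
$$\rho\ge Z/4.$$

*Case $\kappa<2$.* Give $R$ the function $\frac\mu2\|x\|^2$. Give $Y$ either $\frac\mu2\|x-e_1\|^2$ or $\frac\mu2\|x+e_1\|^2$. Then $Z=2q\ge\delta$, so $\rho\ge\delta/4\ge\kappa^{3/2}\delta/12$.

*Case $\kappa\ge2$.* Put $\theta=\kappa^{-1/2}$ and $a=(L-\mu)/3\in[L/6,L/3]$. For $\sigma\in\{-1,0,1\}$ and $t\in\{0,a\}$, define
$$f_{\sigma,t}(x)=\frac\mu2\|x-\sigma e_2\|^2+\frac a2\big(x_2+\sigma(\theta x_1-1)\big)^2+\frac t2x_1^2,$$
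where $x_1,x_2$ are coordinates of $x$. Its minimizer is $\sigma e_2$. Its Hessian lies between $\mu I$ and $(\mu+3a)I=LI$.

Since $|H'|\ge2$, we can choose $(\sigma_j)_{j\in H'}$ with sum zero and at most one zero entry. The mean $p$ of the $\sigma_j^2$ is at least $2/3$. If the $t_j$ have mean $\bar t$, then the average function equals, up to a constant,
$$\frac\mu2\|x\|^2+\frac a2x_2^2+\frac{ap}2(\theta x_1-1)^2+\frac{\bar t}2x_1^2.$$
Its minimizer is
$$\frac{ap\theta}{b+\bar t}\,e_1,\qquad\text{where }b=\mu+ap\theta^2\le\tfrac43\mu.$$

In the first assignment take all $t_j=0$. In the second take $t_j=a$ on $Y$ and $t_j=0$ on $R$. Then
$$Z=\frac{ap\theta}b\cdot\frac{qa}{b+qa}\ge\frac{\sqrt\kappa}{12}\cdot\frac{\kappa\delta}{16+\kappa\delta}\ge\frac{\sqrt\kappa\min\{1,\kappa\delta\}}{204}.$$
This completes the proof of Theorem 1. ∎

### 6.3 The lower bound in Theorem 2(a)

*The functions.* Let $u=\chi^{-1}e_1+\sqrt{1-\chi^{-2}}\,e_2$, which is a unit vector, and let $w=\chi e_1-u$. If $\kappa>1$, the angle between $w$ and $-e_2$ has cosine $1/\chi$. The matrix $\operatorname{diag}(\mu,L)$ turns the vector $(\sqrt L,\sqrt\mu)$ through an angle with the same cosine. So there is a symmetric matrix $Q$ with spectrum in $[\mu,L]$ such that $Qw$ is parallel to $e_2$. If $\kappa=1$, then $w=0$ and we take $Q=\mu I$.

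Let $f_+(x)=\frac12(x-u)^{\mathsf T}Q(x-u)$, and let $f_-$ be its reflection under $x_2\mapsto-x_2$. Their minimizers are unit vectors, and $f_++f_-$ is minimized at $\chi e_1$.

*The graph.* Start with a clique on $k^2$ agents, which is $k$-robust. Add $k$ agents joined to disjoint $k$-subsets of the clique. Then add $n$ agents, each joined to all $k$ of these, with $n+k$ even. Call these $n+k$ agents $C$. Attach a second copy $C'$ in the same way.

Adding an agent with $k$ existing neighbors preserves $k$-robustness [19], so the graph is $k$-robust. Both $C$ and $C'$ are 1-local sets.

*The execution.* Give $f_+$ to half of $C$ and $f_-$ to the other half. Give $C'$ the functions $f_\pm(-x)$ in the same way, and give the clique $\frac\mu2\|x\|^2$. Let every agent follow the algorithm.

This one execution is legal with $B=C'$ and with $B=C$. As $n\to\infty$, the two true minimizers tend to $\chi e_1$ and $-\chi e_1$. An agent in the clique must converge to a point within $\rho$ of both, so $\rho\ge\chi-o(1)$. ∎

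## 7. What remains open

The constants in Theorem 1 and the exponents in Theorem 3 are not optimized, and the algorithms are not proposed as practical ones. Three questions remain.

1. Can the radius of Theorem 1 be attained in polynomial time on every network? By Proposition 7, it suffices to find polynomial scalar protocols.
2. Is there an explicit polynomial-size matrix $A$ for Theorem 3?
3. Can Theorem 2(a) be achieved in the same number of rounds with messages of $O(d)$ numbers?

## References

1. K. Kuwaranancharoen, S. Sundaram. On the geometric convergence of Byzantine-resilient distributed optimization algorithms. arXiv:2305.10810.
2. S. Sundaram, B. Gharesifard. Distributed optimization under adversarial nodes. *IEEE Trans. Automat. Control* 64, 2019.
3. L. Su, N. Vaidya. Byzantine-resilient multiagent optimization. *IEEE Trans. Automat. Control* 66, 2021.
4. M. Zamani, F. Glineur, J. Hendrickx. On the set of possible minimizers of a sum of convex functions. *IEEE Control Syst. Lett.* 8, 2024.
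5. N. Vaidya. Iterative Byzantine vector consensus in incomplete graphs. arXiv:1307.2483.
6. Y. Allouah, R. Guerraoui, N. Gupta, R. Pinot, G. Rizk. Robust distributed learning: tight error bounds and breakdown point under data heterogeneity. NeurIPS 2023.
7. From inexact gradients to Byzantine robustness: acceleration and optimization under similarity. arXiv:2602.03329.
8. E.-M. El-Mhamdi, S. Farhadkhani, R. Guerraoui, A. Guirguis, L.-N. Hoang, S. Rouault. Collaborative learning in the jungle. NeurIPS 2021.
9. Fast multidimensional approximate agreement with optimal resilience using ball validity. arXiv:2609.07599.
10. R. Gaucher, A. Dieuleveut, H. Hendrikx. Unified breakdown analysis for Byzantine robust gossip. ICML 2025.
11. L. Tseng, N. Vaidya. Fault-tolerant consensus in directed graphs. PODC 2015. Also D. Sakavalas, L. Tseng, N. Vaidya. Asynchronous Byzantine approximate consensus in directed networks. PODC 2020.
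12. M. Fischer, N. Lynch, M. Merritt. Easy impossibility proofs for distributed consensus problems. *Distrib. Comput.* 1, 1986.
13. W. Johnson, J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. *Contemp. Math.* 26, 1984.
14. On Johnson–Lindenstrauss transforms for Byzantine-robust optimization. arXiv:2610.27989.
15. K. Davidson, S. Szarek. Local operator theory, random matrices and Banach spaces. *Handbook of the Geometry of Banach Spaces* I, 2001. Also M. Ledoux. *The Concentration of Measure Phenomenon*. AMS, 2001.
16. Yu. Nesterov. *Introductory Lectures on Convex Optimization*. Kluwer, 2004.
17. B. Charron-Bost, M. Függer, T. Nowak. Fast, robust, quantizable approximate consensus. ICALP 2016.
18. W. Ben-Ameur, P. Bianchi, J. Jakubowicz. Robust distributed consensus using total variation. *IEEE Trans. Automat. Control* 61, 2016. Also F. Chen, Y. Cao, W. Ren. Distributed average tracking of multiple time-varying reference signals with bounded derivatives. *IEEE Trans. Automat. Control* 57, 2012.
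19. H. LeBlanc, H. Zhang, X. Koutsoukos, S. Sundaram. Resilient asymptotic consensus in robust networks. *IEEE J. Sel. Areas Commun.* 31, 2013.
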